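\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oG}{\overline{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
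\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[Euler limit for polynomial tail Boltzmann solutions]{A short proof of the compressible Euler limit for polynomial tail solutions of the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan and Li proved that, on any fixed time interval, the non-cutoff Boltzmann equation in the whole space has solutions with polynomial velocity tails which stay within $O(\ve^{r/2})$ of the local Maxwellian of a small smooth compressible Euler flow. Here $\ve$ is the Knudsen number and $1\le r\le 2$. We give a short proof of their theorem, with the same decomposition and the same energy and dissipation functionals. When the logarithm of the local Maxwellian is taken as the fluid unknown, the leading coupling between the fluid and kinetic parts cancels in the energy identity, and the fluid dissipation follows from a Fourier transform in time and space. No Navier--Stokes reformulation, relative entropy or higher velocity regularity of the Burnett functions is needed. The proof also yields their global result near constant states. It extends the range of $r$ to $r\ge1/2$ with three spatial derivatives, and to $r\geq0$ with four or more.
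\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Cauchy problem for the Boltzmann equation without angular cutoff under the compressible Euler scaling,
\begin{equation}\label{BE}
\pa_tF+v\cdot\na_xF=\frac1\ve Q(F,F),\qquad F(0,x,v)=F_0(x,v).
\end{equation}
Here $F(t,x,v)\ge0$ is the density of particles in the phase space $\R^3_x\times\R^3_v$, and $0<\ve\le1$ is the Knudsen number. The collision operator is
\[
Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\{G(v_*')F(v')-G(v_*)F(v)\}\,d\sigma dv_*,
\]
with $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v_*'=v+v_*-v'$. Let $\vartheta$ be the angle between $v-v_*$ and $\sigma$. We assume that $B=|v-v_*|^\ga b(\cos\vartheta)$ is supported in $0<\vartheta\le\pi/2$, where
\begin{equation}\label{kernel}
\sin\vartheta\,b(\cos\vartheta)\sim\vartheta^{-1-2s},\qquad 0<s<1,\qquad -3<\ga\le1,\qquad \ga+2s>-1 .
\end{equation}

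As $\ve\to0$, one expects $F$ to approach a local Maxwellian $\oM$ whose parameters solve the compressible Euler system. For cutoff kernels this was justified by Nishida \cite{Nish} in analytic spaces, and by Caflisch \cite{Caf} and Guo--Jang--Jiang \cite{GJJ} through the Hilbert expansion. The macro-micro decomposition of Liu--Yang--Yu \cite{LYY} gives a route without expansions. Duan--Yang--Yu \cite{DYY} followed it for the Landau equation, and Bae--Kim \cite{BK} recently used it for the incompressible Euler limit.

Perturbations of a global Maxwellian with only polynomial decay in $v$ were studied systematically by Gualdani--Mischler--Mouhot \cite{GMM}. For non-cutoff kernels, see \cite{AMSY,CHJ} on the torus and \cite{CDL,CG} in the whole space. The last two papers split the solution into a polynomial part and a Gaussian part, in the manner of \cite{Caf,BMM}.

Duan and Li \cite{DL} brought these two lines of work together. Under \eqref{kernel}, they constructed solutions of \eqref{BE} on any interval $[0,T]$ for which $F-\oM$ has size $\ve^{r/2}$, $1\le r\le2$, in a Sobolev space with polynomial weights. Their proof rewrites the conservation laws as a system of Navier--Stokes type with a kinetic remainder. It then estimates the fluid, polynomial and Gaussian components separately at order zero, at the intermediate orders and at the highest order. We know of no other proof of their theorem.

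The aim of this paper is to prove the same theorem by a much shorter argument. The uniform bound comes from three estimates: a linear estimate for the polynomial part (Lemma \ref{le.g1}), one energy inequality for everything else (Lemma \ref{le.energy}), and an elementary Fourier estimate (Lemma \ref{le.fluid}). No result proved in \cite{DL} is used. From kinetic theory we quote only published bounds for the collision operator on functions of $v$ alone, which are also the starting point of \cite{DL}. We include proofs of local existence, nonnegativity and uniqueness, which are not written out there. All comparisons and numbering refer to the arXiv version of \cite{DL}.

Section \ref{sec.main} sets up the equations, states the theorems and explains the proof. Section \ref{sec.pre} collects preliminaries. The uniform estimates occupy Sections \ref{sec.poly} and \ref{sec.fluid}. Local solutions are constructed in Section \ref{sec.local}, and the theorems are proved in Section \ref{sec.proof}.

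\section{Main results}\label{sec.main}

\subsection{Macro-micro decomposition}
Write $\T=\pa_t+v\cdot\na_x$ and $\CI=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. A function of $v$ is \emph{microscopic} if its integral against every element of $\CI$ vanishes. For $U=(\rho,u,\theta)$ put
\[
M_U(v)=\frac{\rho}{(2\pi R\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2R\theta}\Big),\qquad R=\frac23 .
\]
Let $\mu=M_{(1,0,3/2)}$. For a small constant $\bar\eta\ge0$, let $U_\infty=(1,0,\frac32+\bar\eta)$ and $\mu_\infty=M_{U_\infty}$.

The compressible Euler system for $\bar U=(\bar\rho,\bar u,\bar\theta)(t,x)$ states that $\T\oM$ is microscopic, where $\oM=M_{\bar U}$. Fix integers $N\ge3$ and $l\ge N+1$, and set $\eta=\|\bar U(0)-U_\infty\|_{H^l}$. By the classical theory of symmetric hyperbolic systems \cite[Chapter 2]{Majda}, for each $T>0$ there is $\eta_T>0$ such that, if $\eta\le\eta_T$, the solution exists on $[0,T]$ and satisfies
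\begin{equation}\label{euler}
\|\bar U(t)-U_\infty\|_{H^{N+1}}+\|\pa_t\bar U(t)\|_{H^N}\le C\eta,
\end{equation}
with $C$ independent of $T$ and $\bar\eta$.

Given $F$, let $M=M_{U(t,x)}$ be the Maxwellian for which $F-M$ is microscopic. Let $P_1$ be the projection onto microscopic functions along $M\CI$, and let $L_M=Q(M,\cdot)+Q(\cdot,M)$. As in \cite{DL}, the first order correction is the microscopic function
\begin{equation}\label{defG}
\oG=\ve L_M^{-1}\Psi(U)\na_x\bar U,\qquad
\Psi(U)\na_x\bar U:=P_1\Big\{v\cdot\Big(\frac{|v-u|^2\na_x\bar\theta}{2R\theta^2}+\frac{(v-u)\cdot\na_x\bar u}{R\theta}\Big)M\Big\}.
\end{equation}
For $U=\bar U$ the expression in braces differs from $\T\oM$ by an element of $\oM\CI$. Hence the Euler system gives
\begin{equation}\label{TM}
\T\oM=\Psi(\bar U)\na_x\bar U .
\end{equation}

\subsection{Caflisch's decomposition}
Let $A>0$, and let $0\le\chi(v)\le1$ be smooth, compactly supported and equal to $1$ on a ball centered at the origin. The constant $A$ and the ball are fixed large enough for \eqref{chooseA} below. We write
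\begin{equation}\label{form}
F=M+\oG+g,\qquad g=g_1+\sm g_2,\qquad H:=F-g_1=M+\oG+\sm g_2,
\end{equation}
and require
\begin{equation}\label{system}
\ve\T g_1=Q(F,g_1)+Q(g_1,H)-A\chi g_1,\qquad \ve\T H=Q(H,H)+A\chi g_1,\qquad g_2|_{t=0}=0 .
\end{equation}
The two equations add up to \eqref{BE}. After inserting \eqref{form}, they are exactly the coupled system for $(g_1,g_2)$ in \cite[Section 2.2]{DL}. The sum $g$ is microscopic, but $g_1$ and $\sm g_2$ need not be. We use the standard operators
\[
\Gamma(\phi,\zeta)=\mu^{-1/2}Q(\sm\phi,\sm\zeta),\qquad L\phi=\Gamma(\sm,\phi)+\Gamma(\phi,\sm),
\]
the orthogonal projection $\bP_0$ onto $\ker L=\sm\,\CI$, and $\bP_1=I-\bP_0$.

\subsection{Fluid equations in entropy variables}
Define $V,\bar V,W$, with values in $\CI$, by
\[
M=\mu e^{V},\qquad \oM=\mu e^{\bar V},\qquad W=V-\bar V .
\]
The map $U\mapsto V$ is a diffeomorphism near $(1,0,3/2)$. The functions $\T F$, $\T\oM$, $\pa_t\oG$ and $\pa_tg$ are microscopic, and $\T M=M\T V$. Therefore
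\begin{equation}\label{macro}
M\T W+v\cdot\na_xg+\CR\ \text{ is microscopic},\qquad \CR:=(M-\oM)\T\bar V+v\cdot\na_x\oG .
\end{equation}
This is a symmetric hyperbolic system for the five coefficients of $W$. Next put
\begin{equation}\label{defz}
z:=\frac{H-\oM}{\sm}=\sm\,W+q+g_2,\qquad q:=\sm\,(e^V-e^{\bar V}-W)+\frac{\oG}{\sm},\qquad m:=\frac{M+\oG-\mu}{\sm}.
\end{equation}
Since $Q(M+\oG,M+\oG)=\ve\Psi(U)\na_x\bar U+Q(\oG,\oG)$, equations \eqref{TM} and \eqref{system} give
\begin{equation}\label{kinetic}
\T z=\frac1\ve Lg_2+S,
\end{equation}
where
\begin{equation}\label{defS}
S=\frac1\ve\Big\{\Gamma(m+g_2,g_2)+\Gamma(g_2,m)+\frac{A\chi g_1}{\sm}+\Gamma\Big(\frac{\oG}{\sm},\frac{\oG}{\sm}\Big)\Big\}+\frac{(\Psi(U)-\Psi(\bar U))\na_x\bar U}{\sm}.
\end{equation}

\subsection{Notations}
Let $w_\ell=\langle v\rangle^\ell$. For functions of $v$ we set
\[
|\phi|_\ell=|\phi|_{L^2_\ell}=\|w_\ell\phi\|_{L^2_v},\qquad |\phi|_{H^s_\ell}=|\langle\na_v\rangle^s\phi|_\ell\sim\|w_\ell\phi\|_{H^s_v},\qquad [\phi]_\ell=|\phi|_{H^s_{\ell+\ga/2}},\qquad Z=H^s_2 .
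\]
Let $D$ be the completion of the Schwartz space in the norm
\[
|\phi|_D^2=\iiint B\,\Big\{\mu(v_*)(\phi(v')-\phi(v))^2+\phi(v_*)^2\big(\sqrt{\mu(v')}-\sqrt{\mu(v)}\big)^2\Big\}\,d\sigma dv_*dv,
\]
and let $D'$ be its dual. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ pairing and norm in the variables present. Norms of an $\CI$-valued function are those of its coefficients. We write $\pa^\al=\pa_x^\al$ and $\na=(\pa_t,\na_x)$.

Put $\ve_\al=1$ for $|\al|<N$ and $\ve_\al=\ve$ for $|\al|=N$. For functions of $x$ with values in a Hilbert space $\BB$, define
\begin{equation}\label{tn}
\tn{\phi}_{\BB}^2=\sum_{|\al|\le N}\ve_\al^2\int|\pa^\al\phi|_{\BB}^2\,dx\sim\|\phi\|_{H^{N-1}(\BB)}^2+\ve^2\|\na_x\phi\|_{H^{N-1}(\BB)}^2 .
\end{equation}
We write $\tn{\phi}_\ell$ when $\BB=L^2_\ell$, and omit $\BB$ when it is finite dimensional. For $k>25+4N$, the Hilbert spaces $X$ and $Y$ are defined by
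\[
\|\phi\|_X^2=\sum_{|\al|\le N}\ve_\al^2\int|\pa^\al\phi|_{k-4|\al|}^2\,dx,\qquad
\|\phi\|_Y^2=\sum_{|\al|\le N}\ve_\al^2\int[\pa^\al\phi]_{k-4|\al|}^2\,dx .
\]
Both norms dominate $\tn{\phi}_{14}$. Let $\CX_\tau=L^\infty(0,\tau;X)\cap L^2(0,\tau;Y)$. Let $\CZ_\tau$ be the space of functions on $[0,\tau]$ which are continuous for $\tn{\cdot}_0$ and square integrable for $\tn{\cdot}_D$. We always write
\[
F=\mu_\infty+f,\qquad H=\mu_\infty+\sm\,h .
\]
A \emph{solution} of \eqref{BE} on $[0,\tau]$ is a distributional solution with $F\ge0$ and $f\in\CX_\tau$. For a solution of \eqref{system} we also require $h\in\CZ_\tau$.

Constants, including those in $\ls$ and the thresholds meant by ``small'', depend only on $B,N,k,A,\chi$. Dependence on $T$ is shown by a subscript.

\subsection{Main theorems}
The energy and dissipation functionals $\CE_{N,k}$ and $\CD_{N,k}$ of \cite{DL} are
\[
\CE=\tn{U-\bar U}^2+\|g_1\|_X^2+\tn{g_2}_0^2,\qquad \CD=\CD_0+\CD_1+\CD_2,
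\]
where
\[
\CD_0=\ve\sum_{1\le|\al|\le N}\|\pa^\al(U-\bar U)\|^2,\qquad \CD_1=\frac1\ve\|g_1\|_Y^2,\qquad \CD_2=\frac1\ve\tn{\bP_1g_2}_D^2 .
\]

\begin{theorem}\label{thm1}
Assume \eqref{kernel}, and let $N\ge3$, $k>25+4N$ and $T>0$. Let $\frac12\le r\le2$ if $N=3$, and $0\le r\le 2$ if $N\ge4$. There is $\bar\eta_0>0$, and there are $\eta_0,C_1,C_T>0$ depending also on $T$, such that the following holds for $0<\ve\le1$, $0\le\bar\eta\le\bar\eta_0$ and $0\le\eta\le\eta_0$. If $F_0\ge0$ and
\begin{equation}\label{initial}
\CE(0)\le\frac1{C_1}\eta_0\ve^r,
\end{equation}
then \eqref{BE} has a unique solution $F\ge0$ on $[0,T]$. It has the form \eqref{form}--\eqref{system}, and for $0\le t\le T$,
\begin{equation}\label{mainest}
\CE(t)+\int_0^t\CD\,dt'\le\frac12\eta_0\ve^r,\qquad \|F(t)-\oM(t)\|_X^2\le C_T\ve^r .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
If $r=2$ and $\bar U\equiv U_\infty$, the constants in Theorem \ref{thm1} can be chosen independent of $T$. The solution is then global, and \eqref{mainest} holds for all $t\ge0$.
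\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{DL}, which assume $1\le r\le2$, $l\ge N+2$ and small $\ve$. The range $0<r<1$ is raised as a question in \cite[Remark 2.3]{DL}. Theorem \ref{thm1} covers all of it when $N\ge4$, and the part $r\ge1/2$ when $N=3$.
\end{remark}

\subsection{Strategies of the proof}
Three observations shorten the argument.

First, the norm \eqref{tn} is an algebra norm uniformly in $\ve$. Each collision term is therefore estimated once, for all orders of derivatives together.

Second, viscosity is not needed in the energy identity. We test \eqref{macro} with $W$ and \eqref{kinetic} with $g_2$. The coupling terms are $(\T W,g)$ and $-(\T W,\sm g_2)$. Their sum is $(\T W,g_1)$, and $g_1$ is controlled beforehand by its own equation. The same computation works at every order below $N$, including order zero. At order $N$ we test \eqref{kinetic} with $\ve^2z$.

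Third, the dissipation $\CD_0$ comes from free transport alone. On the Fourier side in $(t,x)$, the operator $\T$ multiplies the polynomial $W$ by the polynomial $i(\xi_0+v\cdot\xi)$. A product of nonzero polynomials is nonzero, so $\T$ is elliptic on $\CI$-valued functions. This controls density, velocity and temperature at once.

Thus the microscopic equation is never solved for $F-M$ and substituted into the conservation laws. This removes the Navier--Stokes remainder of \cite{DL}, its integration by parts in time and the resulting corrections to the energy. The entropy--entropy flux pair and the separate estimate for the density are not needed either.

The decomposition, the functionals, the use of $F-g_1$ at order $N$, and the two ways of bounding the cubic terms in Section \ref{sec.proof} are taken from \cite{DL}, which builds on \cite{DYY,CDL}. Entropy variables go back to Godunov \cite{God} and Friedrichs--Lax \cite{FL}; see \cite{Yong} for entropy symmetrization of relaxation systems. Recovering fluid dissipation from transport is the idea of Kawashima \cite{Kaw} and Guo \cite{Guo}, and our proof of it is modelled on velocity averaging \cite{GLPS}. Estimating $L_M$ with the weight of a nearby Maxwellian, as in Lemma \ref{le.G}, is a device of \cite{LYYZ}. The handling of the decreasing weights follows \cite{AMSY,CHJ}, and the iteration in Section \ref{sec.local} is the usual one from \cite{AMUXY11}.

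\section{Preliminaries}\label{sec.pre}

\subsection{Collision estimates}
The next two lemmas are quoted. Inequality \eqref{He} is a special case of \cite[Theorem 1.1]{He}, and \eqref{comm}--\eqref{CHJ} are from \cite[Section 2]{CHJ}.

\begin{lemma}\label{le.Q}
Assume \eqref{kernel} and let $\ell\ge23$. Put $\nu=|\cdot|^\ga*\mu\sim w_\ga$ and $b_j=\int_{\mathbb S^2}b(\cos\vartheta)\sin^j\frac\vartheta2\,d\sigma$. Then
\begin{align}
|(Q(f,\zeta),\phi)|&\ls|f|_{14}[\zeta]_{2s}[\phi]_0,\label{He}\\
|(w_\ell Q(f,\zeta)-Q(f,w_\ell\zeta),w_\ell\phi)|&\ls\big(|f|_{14}[\zeta]_\ell+|\zeta|_{14}[f]_\ell\big)[\phi]_\ell,\label{comm}\\
|(Q(\zeta,\mu),w_{2\ell}\phi)|&\le b_{\ell-2}|\sqrt\nu\zeta|_\ell|\sqrt\nu\phi|_\ell+C|\zeta|_{\ell+\frac{\ga-1}2}|\phi|_{\ell+\frac{\ga-1}2}.\label{Qmu}
\end{align}
If $F\ge0$ has mass bounded below, and energy and $\int F\log(1+F)\,dv$ bounded above, then
\begin{align}\label{CHJ}
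(Q(F,\phi),w_{2\ell}\phi)\le{}&-\frac{b_2}8|\sqrt\nu\phi|_\ell^2-c_\ell[\phi]_\ell^2+C|\phi|_0^2\notag\\
&+C\big(|F-\mu|_{14}[\phi]_\ell+|\phi|_{14}[F-\mu]_\ell\big)[\phi]_\ell,
\end{align}
where $c_\ell>0$ and $C$ depend only on $B$, $\ell$ and these bounds.
\end{lemma}

The second lemma is \cite[Propositions 2.1, 2.2 and Theorem 1.2]{AMUXY12} together with \cite[Theorem 1.2]{AMUXY13}.

\begin{lemma}\label{le.Ga}
Assume \eqref{kernel} and put $p=s+\ga/2$. Then
\begin{gather*}
-(L\phi,\phi)\ge c|\bP_1\phi|_D^2,\qquad [\phi]_0+|\phi|_p\ls|\phi|_D\ls|\phi|_{H^s_p},\qquad |\Gamma(\phi,\zeta)|_{D'}\ls|\phi|_0|\zeta|_D,\\
|\Gamma(\phi,\zeta)|_{D'}\ls|\phi|_p|\zeta|_D+|\phi|_D|\zeta|_p+\min\{|\phi|_0|\zeta|_p,\ |\phi|_p|\zeta|_0\}.
\end{gather*}
\end{lemma}

Since $-\frac12<p<\frac32$, we have $Z\subset L^2\cap D$ and $L^2_1\subset D'$. Moreover,
\begin{equation}\label{Ga}
\Gamma:L^2\times D\to D',\qquad \Gamma:D\times Z\to D',\qquad L:D\to D'\qquad\text{are bounded.}
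\end{equation}

We use Lemma \ref{le.Q} for finitely many $\ell$, through two consequences. The first is the sum of \eqref{He} and \eqref{comm}:
\begin{equation}\label{upper}
|(Q(f,\zeta),w_{2\ell}\phi)|\ls\big(|f|_{14}[\zeta]_{\ell+2}+|\zeta|_{14}[f]_\ell\big)[\phi]_\ell .
\end{equation}
For the second, \emph{we replace $[\phi]_\ell^2$ from now on by the equivalent quantity} $\frac14\big(\frac{b_2}8|\sqrt\nu\phi|_\ell^2+c_\ell[\phi]_\ell^2\big)$. This changes $\CD$ by a bounded factor, which the choice of $C_1$ will absorb. The first two terms on the right of \eqref{CHJ} become $-4[\phi]_\ell^2$. Since $\sin^2\frac\vartheta2\le\frac12$, we have $b_{\ell-2}\le2^{-9}b_2$. By interpolation of weights, the right side of \eqref{Qmu} is then at most $\frac12([\zeta]_\ell^2+[\phi]_\ell^2)+C(|\zeta|_0^2+|\phi|_0^2)$. By \eqref{upper}, replacing $\mu$ by $\mu_\infty$ costs $C\bar\eta([\zeta]_\ell^2+[\phi]_\ell^2)$.

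Now let $F=\mu_\infty+f\ge0$ with $\bar\eta+|f|_{14}$ small. Then the hypotheses of \eqref{CHJ} hold, and Young's inequality gives
\begin{equation}\label{coer}
(Q(F,\phi)+Q(\zeta,\mu_\infty),w_{2\ell}\phi)\le-3[\phi]_\ell^2+[\zeta]_\ell^2+C_0(|\phi|_0^2+|\zeta|_0^2)+C|\phi|_{14}^2[f]_\ell^2 .
\end{equation}

\subsection{Products and energy identities}
If $\phi$ has a nonzero limit $\phi_\infty$ as $|x|\to\infty$, its norms $\tn{\phi}_\BB$ and $\|\phi\|_{H^{N-1}(\BB)}$ will mean $|\phi_\infty|_\BB$ plus the norm of $\phi-\phi_\infty$. Since $N-1\ge2$, multiplication maps $H^{N-1}\times H^j$ to $H^j$ for $0\le j\le N-1$. By the second form of \eqref{tn} and the Leibniz rule, every bounded bilinear map $\Pi:\BB_1\times\BB_2\to\BB_3$ satisfies
\begin{equation}\label{algebra}
\tn{\Pi(\phi,\zeta)}_{\BB_3}\ls\tn{\phi}_{\BB_1}\tn{\zeta}_{\BB_2}.
\end{equation}
Likewise, let $\Phi$ be a smooth $\BB$-valued map near $0\in\CI$, and let $\tn V+\tn{\bar V}$ be small. The chain rule and Taylor's formula give
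\begin{equation}\label{compose}
\tn{\Phi(V)}_\BB\ls1,\qquad \tn{\Phi(V)-\Phi(\bar V)}_\BB\ls\tn{V-\bar V}.
\end{equation}
The same holds for smooth functions of $U$ near $(1,0,3/2)$.

The following variant of \eqref{algebra} pays for the two extra weights in \eqref{upper}.

\begin{lemma}\label{le.prod}
Let $|\al|\le N$, $\be\le\al$ and $\ell=k-4|\al|$. Put $\ell'=\ell$ if $\be=0$, and $\ell'=\ell+2$ otherwise. Then
\[
\ve_\al\big\|\,|\pa^\be\zeta|_{14}[\pa^{\al-\be}\phi]_{\ell'}\big\|_{L^2_x}\ls\tn{\zeta}_{14}\|\phi\|_Y .
\]
\end{lemma}

\begin{proof}
For $\be=0$, use $H^2_x\subset L^\infty_x$ on $\zeta$. Otherwise let $y=\langle\na_v\rangle^s\pa^{\al-\be}\phi$. If $|\be|=1$, put $\pa^\be\zeta$ in $L^6_x$ and use $\|y\|_{L^3_x}^2\ls\|y\|_{L^2_x}\|\na_xy\|_{L^2_x}$ for each $v$. If $|\be|\ge2$, put $\pa^\be\zeta$ in $L^2_x$ and use $\|y\|_{L^\infty_x}^2\ls\|\na_xy\|_{L^2_x}\|\na_x^2y\|_{L^2_x}$. In both cases the first factor carries at most $|\al|-1$ derivatives of $\phi$, and the second at most $|\al|$. Write $w_{\ell+2}^2=w_{\ell+4}w_\ell$, and apply the Minkowski and Cauchy--Schwarz inequalities in $v$. Derivatives of order $N$ occur only if $|\al|=N$, and then in at most one factor, so they are compensated by $\ve_\al$.
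\end{proof}

Energy identities will be justified by the following standard fact. Let $\BB=L^2\cap D$ with pivot space $\BB_0=L^2$, or let $\BB=L^2_{25}\cap H^s_{25+\ga/2}$ with $\BB_0=L^2_{25}$. If $\phi\in L^2_{t,x}(\BB)$ and $\T\phi\in L^2_{t,x}(\BB')$, then $\phi$ is continuous in time with values in $L^2_x(\BB_0)$, and the derivative of its squared norm is $2\langle\T\phi,\phi\rangle$. To see this, mollify in $(t,x)$, which commutes with $\T$, and truncate the test function in $v$.

\subsection{The correction $\oG$}

\begin{lemma}\label{le.G}
For $U$ near $(1,0,3/2)$ we have $\oG/\sm=\ve\,\Xi(U)\na_x\bar U$, where the entries of $\Xi$ are smooth functions of $U$ with values in $Z$.
\end{lemma}

\begin{proof}
With $m_0=(M-\mu)/\sm$, we have $\mu^{-1/2}L_M\sm=L+\Gamma(m_0,\cdot)+\Gamma(\cdot,m_0)$. This operator from $D$ to $D'$ depends smoothly on $U$, and its range annihilates $\sm\,\CI$. By Lemma \ref{le.Ga} and \eqref{Ga}, its negative is coercive on $\bP_1D$ for all $M$ in an open set $\mathcal O$ of Maxwellians containing $\mu$. By the Lax--Milgram theorem, $L_M$ is an isomorphism between the microscopic elements of $\sm D$ and those of $\sm D'$, and its inverse is smooth in $M\in\mathcal O$.

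To gain decay, let $\phi_\lambda(v)=\phi(\lambda v)$. Then $Q(\phi_\lambda,\zeta_\lambda)=\lambda^{-3-\ga}Q(\phi,\zeta)_\lambda$. Fix $\lambda>1$ with $\mu_{1/\lambda}\in\mathcal O$. The entries of $\Psi(U)$ are microscopic polynomial multiples of $M$, so for $M$ near $\mu$,
\[
L_M^{-1}\Psi(U)=\lambda^{3+\ga}\big(L_{M_{1/\lambda}}^{-1}\Psi(U)_{1/\lambda}\big)_\lambda=(\sm\,\phi)_\lambda,
\]
with $\phi\in D\subset H^s_{\ga/2}$ smooth in $U$. Hence $\Xi=e^{-(\lambda^2-1)|v|^2/4}\phi_\lambda$ is smooth with values in $Z$. For $M$ near $\mu$ the quotient $(\sm\phi)_\lambda/\sqrt M$ also lies in every $H^s_\ell$, so this inverse agrees with the usual one in $L^2(M^{-1}dv)$.
\end{proof}

\subsection{The a priori assumption}
In Lemma \ref{le.g1} and Section \ref{sec.fluid} we consider a solution of \eqref{system} on $[0,\tau]$, $\tau\le T$, such that
\begin{equation}\label{apriori}
\bar\eta+\eta\le\de,\qquad \CE(t)+\int_0^t\CD\,dt'\le\de^2\quad(0\le t\le\tau).
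\end{equation}
Here $\de$ is a small constant, independent of $\ve$ and $T$. By \eqref{euler}, \eqref{algebra}, \eqref{compose} and Lemma \ref{le.G},
\begin{equation}\label{basic}
\tn W\sim\tn{U-\bar U},\qquad \tn{\oG/\sm}_Z\ls\eta\ve,\qquad \tn V+\tn{\bar V}+\tn m_Z+\tn{h-g_2}_Z\ls\de .
\end{equation}
Since $g$ is microscopic, the moments of $\sm g_2$ against $\CI$ are those of $-g_1$. Thus
\begin{equation}\label{P0}
\tn{\bP_0g_2}_Z\ls\tn{g_1}_{14},\qquad \tn{g_2}_D^2\ls\ve(\CD_1+\CD_2),\qquad \tn g_{14}^2\ls\min\{\CE,\ve\CD\}.
\end{equation}

\section{Estimates on the polynomial part}\label{sec.poly}
We first integrate the collision estimates in $x$. Let $X_0$ and $Y_0$ be the $L^2_x$ spaces built on $|\cdot|_{25}$ and $[\cdot]_{25}$.

\begin{lemma}\label{le.X}
Let $F=\mu_\infty+f\ge0$, with $\bar\eta$ small. If $\tn f_{14}$ is small and $\phi$ is a Schwartz function, then
\begin{align}
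(Q(F,\phi)+Q(\zeta,\mu_\infty),\phi)_X&\le-2\|\phi\|_Y^2+\|\zeta\|_Y^2+C_0(\tn\phi_0^2+\tn\zeta_0^2)+C\tn\phi_{14}^2\|f\|_Y^2,\label{X1}\\
|(Q(\phi,\sm h),\phi)_X|&\ls\big(\tn\phi_{14}\tn h_D+\tn h_0\|\phi\|_Y\big)\|\phi\|_Y.\label{X2}
\end{align}
If $\sup_x(|f|_{14}+|f_1|_{14})$ is small and $\phi,\zeta\in X\cap Y$, then
\begin{align}\label{X0}
(Q(F,\phi)+Q(\zeta,\mu_\infty+f_1),\phi)_{X_0}\le{}&-2\|\phi\|_{Y_0}^2+\tfrac54\|\zeta\|_{Y_0}^2\notag\\
&+C(1+\|f\|_Y^2+\|f_1\|_Y^2)(\|\phi\|_{X_0}^2+\|\zeta\|_{X_0}^2).
\end{align}
\end{lemma}

\begin{proof}
For \eqref{X1}, apply \eqref{coer} to $\pa^\al\phi$ and $\pa^\al\zeta$ with $\ell=k-4|\al|$, and bound its last term by Lemma \ref{le.prod}. The other Leibniz terms are $Q(\pa^\be f,\pa^{\al-\be}\phi)$ with $\be\ne0$. By \eqref{upper} and Lemma \ref{le.prod}, they contribute at most
\[
C\big(\tn f_{14}\|\phi\|_Y+\tn\phi_{14}\|f\|_Y\big)\|\phi\|_Y\le\|\phi\|_Y^2+C\tn\phi_{14}^2\|f\|_Y^2 .
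\]
Inequality \eqref{X2} follows from \eqref{upper} and Lemma \ref{le.prod}, because $\|w_2\sm h\|_Y\ls\tn h_D$. For \eqref{X0}, use \eqref{coer} with $\ell=25$ and apply \eqref{upper} to $Q(\zeta,f_1)$. Here $\sup_x[f]_{27}\ls\|f\|_Y$, and likewise for $f_1$, since $k-8>27$.
\end{proof}

We fix $A$ and $\chi$ so that
\begin{equation}\label{chooseA}
2C_0\tn\phi_0^2\le A(\chi\phi,\phi)_X+\tfrac14\|\phi\|_Y^2 .
\end{equation}
This is possible because all the weights in $Y$ tend to infinity with $|v|$.

The loss of weight in \eqref{upper} prevents us from testing an equation with its own solution in $X$. The next lemma shows that the resulting bounds hold nevertheless.

\begin{lemma}\label{le.lin}
Let $f\in\CX_\tau$ and $h\in\CZ_\tau$, with $F\ge0$ and $\bar\eta+\sup_t(\tn f_{14}+\tn h_0)$ small. Let $\CK(\phi)$ be either $Q(f,\mu_\infty)$ or $Q(\phi,H)-A\chi\phi$. For $\phi_0\in X$, the linear problem
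\[
\ve\T\phi=Q(F,\phi)+\CK(\phi),\qquad \phi(0)=\phi_0,
\]
has a unique solution in $\CX_\tau$. It is a weak limit of Schwartz-valued functions $\phi_n$ satisfying
\begin{equation}\label{galerkin}
\frac\ve2\frac d{dt}\|\phi_n\|_X^2=(Q(F,\phi_n)+\CK(\phi_n),\phi_n)_X,\qquad \|\phi_n(0)\|_X\le\|\phi_0\|_X .
\end{equation}
In particular, $\phi$ inherits the norm bounds derived from \eqref{galerkin}.
\end{lemma}

\begin{proof}
Let $\phi_n$ be the Galerkin approximations for the inner product of $X$, built on a sequence with dense span in the Schwartz space. They satisfy \eqref{galerkin} because $v\cdot\na_x$ is skew-symmetric in $X$. They are bounded in $\CX_\tau$ by \eqref{X1}, \eqref{X2} and Gronwall's inequality. Against a fixed Schwartz function we can use \eqref{upper} with $\ell-2$ in place of $\ell$, leaving the extra weight on the test function. Hence a weak limit $\phi$ satisfies the equation tested in $X$ against every Schwartz function.

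After Fourier transformation in $x$, the inner product of $X$ is that of $L^2$ with the multiplier $\sum_\al\ve_\al^2w_{k-4|\al|}^2\xi^{2\al}\ge1$. This multiplier is a bijection of the Schwartz space, so $\phi$ is a distributional solution. Finally, by \eqref{upper}, the energy identity in $X_0$ holds for the difference of two solutions in $\CX_\tau$. Uniqueness follows from \eqref{X0} and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{le.g1}
Under \eqref{apriori}, we have $\|g_1(t)\|_X^2+\int_0^t\CD_1\,dt'\ls\CE(0)$.
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{P0}, $\tn f_{14}+\tn h_0\ls\de$ and $\|f\|_Y^2+\tn h_D^2\ls\de^2+\ve\CD$. The function $g_1$ solves the second problem of Lemma \ref{le.lin}. Insert \eqref{X1} with $\zeta=\phi=\phi_n$, \eqref{X2} and \eqref{chooseA} into \eqref{galerkin}. This gives
\[
\frac\ve2\frac d{dt}\|\phi_n\|_X^2\le-\Big(\frac12-C\de\Big)\|\phi_n\|_Y^2+C(\de^2+\ve\CD)\tn{\phi_n}_{14}^2\le-\frac14\|\phi_n\|_Y^2+C\ve\CD\|\phi_n\|_X^2 .
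\]
Since $\int_0^\tau\CD\,dt\le1$, Gronwall's inequality completes the proof.
\end{proof}

\section{Estimates on the fluid and Gaussian parts}\label{sec.fluid}
Throughout this section we assume \eqref{apriori}. Errors are measured by
\[
\ka=\eta(\ve+\sqrt\CE),\qquad \om=\de\sqrt\CD+\sqrt{\CD_1}+\ka .
\]
We begin with the sizes of the terms in \eqref{macro} and \eqref{kinetic}.

\begin{lemma}\label{le.err}
It holds that
\begin{gather}
\|\CR/\sm\|_{H^{N-1}(L^2)}\ls\ka,\qquad \|\na W\|_{H^{N-2}}\ls\sqrt\CE+\ka,\qquad \sqrt\ve\|\na W\|_{H^{N-1}}\ls\sqrt\CD+\ka,\label{errW}\\
\tn q_Z\ls\de\sqrt\CE+\eta\ve,\qquad \sqrt\ve\|\na q\|_{H^{N-1}(Z)}+\sqrt\ve\tn S_{D'}\ls\om.\label{errq}
\end{gather}
\end{lemma}

\begin{proof}
For smooth $\Phi$, \eqref{compose} and \eqref{euler} give
\begin{equation}\label{chain}
\|\na(\Phi(V)-\Phi(\bar V))-\Phi'(V)\na W\|_{H^{N-1}}=\|(\Phi'(V)-\Phi'(\bar V))\na\bar V\|_{H^{N-1}}\ls\ka .
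\end{equation}
Taking for $\Phi$ the diffeomorphism $V\mapsto U$, we find
\begin{equation}\label{D0}
\CD_0+\ka^2\sim\ve\|\na_xW\|_{H^{N-1}}^2+\ka^2 .
\end{equation}
By Lemma \ref{le.G} and \eqref{euler}, for $\pa=\pa_t$ or $\pa_{x_i}$,
\begin{equation}\label{dG}
\|\pa\oG/\sm\|_{H^{N-1}(Z)}\ls\eta\ve(1+\|\pa W\|_{H^{N-1}}).
\end{equation}
For spatial derivatives this is $O(\ka)$. Together with \eqref{compose}, it proves the bound on $\CR$.

The quadratic form $\psi\mapsto\int M\psi^2dv$ is positive definite on $\CI$, so \eqref{macro} can be solved for $\pa_tW$. This yields
\[
\|\pa_tW\|_{H^j}\ls\|\na_xW\|_{H^j}+\|\na_xg\|_{H^j(L^2_{14})}+\ka,\qquad 0\le j\le N-1 .
\]
The rest of \eqref{errW} follows from \eqref{P0} and \eqref{D0}. We also get $\ve\|\pa_tW\|_{H^{N-1}}\ls\sqrt\CE+\ka$, so \eqref{dG} is $O(\ka)$ for $\pa_t$ as well.

Next, $q=\Phi(V)-\Phi(\bar V)+\oG/\sm$ with $\Phi(V)=\sm(e^V-V)\in Z$. Since $\Phi'(0)=0$, the norm \eqref{tn} of $\Phi'$ is $O(\de)$ along the segment from $\bar V$ to $V$. The bounds on $q$ follow from Taylor's formula, \eqref{chain} and \eqref{errW}. Finally, \eqref{Ga} and \eqref{algebra}--\eqref{basic} applied to \eqref{defS} give
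\[
\tn S_{D'}\ls\frac1\ve\big(\de\tn{g_2}_D+\|g_1\|_Y+\eta^2\ve^2\big)+\eta\sqrt\CE,
\]
which is $O(\om/\sqrt\ve)$ by \eqref{P0}.
\end{proof}

We now introduce the energy
\[
\CF=\sum_{|\al|<N}\big(\|\sqrt M\pa^\al W\|_{L^2_{x,v}}^2+\|\pa^\al g_2\|^2\big)+\ve^2\sum_{|\al|=N}\|\pa^\al z\|^2 .
\]
Note that $\sm W=\bP_0(z-q-g_2)$ and $g_2=z-q-\sm W$. Hence \eqref{P0} and \eqref{errq} give, for small $\de$,
\begin{equation}\label{equiv}
\CF+\tn z_0^2\ls\CE+\eta^2\ve^2,\qquad \CE\ls\CF+\|g_1\|_X^2+\eta^2\ve^2 .
\end{equation}
The terms of Euler type will be collected in
\[
\Theta=\ka(\sqrt\CE+\ka)+\sqrt\CE\,K(K+\Lambda),\qquad K=\|\na W\|_{H^{N-2}}+\ka,\qquad \Lambda=\|\na W\|_{L^\infty_x}.
\]

\begin{lemma}\label{le.energy}
It holds that $\frac d{dt}\CF+c\,\CD_2\ls\om(\sqrt\CD+\om)+\Theta$.
\end{lemma}

\begin{proof}
Let $|\al|<N$. Apply $\pa^\al$ to \eqref{macro} and pair with $\pa^\al W\in\CI$. Since $g$ is microscopic, $(\pa_t\pa^\al W,\pa^\al g)=0$. Integration by parts in $x$ therefore gives
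\begin{equation}\label{id1}
\frac12\frac d{dt}\|\sqrt M\pa^\al W\|_{L^2_{x,v}}^2=(\T\pa^\al W,\pa^\al g)+I_\al,
\end{equation}
where
\[
I_\al=\tfrac12\big(\T M,(\pa^\al W)^2\big)-\big([\pa^\al,M]\T W+\pa^\al\CR,\pa^\al W\big).
\]
Apply $\pa^\al$ to \eqref{kinetic} and pair with $\pa^\al g_2$. By \eqref{defz},
\begin{equation}\label{id2}
\frac12\frac d{dt}\|\pa^\al g_2\|^2=-(\T\pa^\al W,\sm\,\pa^\al g_2)+\big(\pa^\al(\tfrac1\ve Lg_2+S-\T q),\pa^\al g_2\big).
\end{equation}
The first terms on the right of \eqref{id1} and \eqref{id2} add up to $(\T\pa^\al W,\pa^\al g_1)$.

For $|\al|=N$, pair instead with $\pa^\al z$. Since $\sm\,\pa^\al W\in\ker L$,
\begin{equation}\label{id3}
\frac12\frac d{dt}\|\pa^\al z\|^2=\frac1\ve\big(L\pa^\al g_2,\pa^\al(g_2+q)\big)+\big(\pa^\al S,\pa^\al(g_2+q+\sm W)\big).
\end{equation}
Sum \eqref{id1}, \eqref{id2} and $\ve^2$ times \eqref{id3}, and use the coercivity of $L$. We obtain
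\begin{align*}
\frac d{dt}\CF+c\,\CD_2\ls{}&\big(\tn{g_1}_{14}+\ve\tn S_{D'}\big)\|\na W\|_{H^{N-1}}+\big(\tn{g_2}_D+\ve\tn S_{D'}\big)\|\na q\|_{H^{N-1}(Z)}\\
&+\tn S_{D'}\tn{g_2}_D+\sum_{|\al|<N}|I_\al| .
\end{align*}
We have $\tn{g_1}_{14}\ls\sqrt\ve\,\om$ and $\tn{g_2}_D\ls\sqrt{\ve\CD}$. By Lemma \ref{le.err}, the first three terms are $O(\om(\sqrt\CD+\om))$.

It remains to show that $|I_\al|\ls\Theta$, which is the usual estimate for a symmetric hyperbolic system. Write $\T M=M\T\bar V+M\T W$, and write $M=\oM+(M-\oM)$ in the commutator. By \eqref{euler}, the embedding $H^{N+1}\subset W^{N-1,\infty}$ and \eqref{errW}, the terms with $\T\bar V$, $[\pa^\al,\oM]$ and $\CR$ are bounded by
\[
C(\eta\sqrt\CE+\eta K+\ka)\sqrt\CE\ls\ka\sqrt\CE .
\]
The term with $M\T W$ is bounded by $C\int|\na W||\pa^\al W|^2dx$. This is $O(\Lambda K\sqrt\CE)$ if $\al\neq0$. If $\al=0$, it is at most $C\|\na W\|\|W\|_{L^6}\|W\|_{L^3}\ls K^2\sqrt\CE$. For $[\pa^\al,M-\oM]$, integrate in $v$ first and use Moser's inequality
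\[
\|[\pa^\al,a]y\|\ls\|\na_xa\|_{L^\infty}\|y\|_{H^{N-2}}+\|\na_xa\|_{H^{N-2}}\|y\|_{L^\infty},
\]
where $a$ is a moment of $M-\oM$ and $y$ is a coefficient of $\na W$. By \eqref{chain}, $\|\na_xa\|_{L^\infty}\ls\Lambda+\ka$ and $\|\na_xa\|_{H^{N-2}}\ls K$. This term is therefore $O(\sqrt\CE K(K+\Lambda))$.
\end{proof}

The dissipation of the fluid quantities is obtained from \eqref{kinetic} directly.

\begin{lemma}\label{le.fluid}
It holds that
\[
\int_0^t\CD_0\,dt'\ls\CE(0)+\CE(t)+\eta^2\ve^2+\int_0^t(\CD_2+\om^2)\,dt' .
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\frac1\ve Lg_2+S$. Extend all functions by zero outside $[0,t]$, and take the Fourier transform in time and space, with dual variables $(\xi_0,\xi)$. Let $z_0$ and $z_t$ be the spatial transforms of $z(0)$ and $z(t)$. Then \eqref{kinetic} becomes
\[
i(\xi_0+v\cdot\xi)(\sm\,\widehat W+\widehat q+\widehat g_2)=\widehat\Sigma+z_0-e^{-it\xi_0}z_t .
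\]
Pair this in $v$ with $\varphi=(\xi_0+v\cdot\xi)\sm\,\widehat W$. The function $\varphi$ lies in a fixed finite dimensional space of Schwartz functions, on which all norms are equivalent. A product of nonzero polynomials is nonzero, so homogeneity and compactness give $|\varphi|_0\ge c|(\xi_0,\xi)||\widehat W|$. Consequently
\[
|\xi||\widehat W|\ls|\xi|\,|\widehat q+\widehat g_2|_D+|\widehat\Sigma|_{D'}+\frac{|\xi|}{|(\xi_0,\xi)|}\big(|z_0|_0+|z_t|_0\big).
\]
Square, multiply by $\ve\langle\xi\rangle^{2(N-1)}$ and integrate. Since $\int_\R|\xi|^2(\xi_0^2+|\xi|^2)^{-1}d\xi_0=\pi|\xi|$ and $2\ve|\xi|\le1+\ve^2|\xi|^2$, Plancherel's theorem gives
\[
\ve\int_0^t\|\na_xW\|_{H^{N-1}}^2dt'\ls\int_0^t\Big(\ve\|\na_xq\|_{H^{N-1}(Z)}^2+\frac1\ve\tn{g_2}_D^2+\ve\tn S_{D'}^2\Big)dt'+\tn{z(0)}_0^2+\tn{z(t)}_0^2 .
\]
Now apply \eqref{P0}, \eqref{errq}, \eqref{D0} and \eqref{equiv}.
\end{proof}

\begin{proposition}\label{pr.main}
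If \eqref{apriori} holds with $\de$ small, then for $0\le t\le\tau$,
\begin{equation}\label{master}
\CE(t)+\int_0^t\CD\,dt'\le C\Big(\CE(0)+\eta^2\ve^2+\int_0^t\Theta\,dt'\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{le.g1} and \ref{le.energy} and by \eqref{equiv},
\[
\CE(t)+\int_0^t(\CD_1+\CD_2)\,dt'\ls\CE(0)+\eta^2\ve^2+\int_0^t(\om\sqrt\CD+\om^2+\Theta)\,dt' .
\]
By Lemma \ref{le.fluid}, the same bound holds for $\int_0^t\CD_0\,dt'$. Young's inequality then removes the term $\om\sqrt\CD$. Finally $\om^2\ls\de^2\CD+\CD_1+\Theta$. The first of these terms is absorbed on the left, and the second is bounded by Lemma \ref{le.g1}.
\end{proof}

\section{Local existence}\label{sec.local}

\begin{proposition}\label{pr.local}
There is $t_1\in(0,1]$ with the following property. Suppose that $\mu_\infty+f_0\ge0$, and that $\bar\eta$ and $a=\|f_0\|_X+\tn{h_0}_0$ are small. Then the two equations in \eqref{system} have a solution on $[0,\tau]$, $\tau=\ve t_1$, with $(f,h)|_{t=0}=(f_0,h_0)$ and
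\begin{equation}\label{local}
\sup_{t\le\tau}\big(\|f\|_X^2+\tn h_0^2\big)+\frac1\ve\int_0^\tau\big(\|f\|_Y^2+\tn h_D^2\big)dt\ls a^2 .
\end{equation}
Moreover, on any time interval, a solution of \eqref{BE} with $\sup_t\tn f_{14}$ small is the only solution with its initial data.
\end{proposition}

\begin{proof}
\emph{Iteration.} Starting from $f^0=0$, use Lemma \ref{le.lin} to solve
\[
\ve\T f^{n+1}=Q(F^n,f^{n+1})+Q(f^n,\mu_\infty),\qquad f^{n+1}(0)=f_0,
\]
where $F^n=\mu_\infty+f^n$. Equivalently, $\ve\T F^{n+1}=Q(F^n,F^{n+1})$. Put
\[
J(\phi)=\sup_{t\le\tau}\Big\{\frac12\|\phi(t)\|_X^2+\frac2\ve\int_0^t\|\phi\|_Y^2\,dt'\Big\},
\]
and define $J_0$ in the same way with $X_0$ and $Y_0$. Suppose $F^n\ge0$ and $J(f^n)\le2a^2$. By \eqref{X1}, each Galerkin approximation $\phi$ of $f^{n+1}$ satisfies
\[
J(\phi)\le\tfrac12a^2+(\tfrac12+Ct_1)J(f^n)+C(t_1+a^2)J(\phi).
\]
Hence $J(f^{n+1})\le2a^2$ if $t_1$ and $a$ are small.

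\emph{Nonnegativity.} Let $G_+=\max\{F^{n+1},0\}$ and $G_-=\min\{F^{n+1},0\}$. Since $G_+G_-=0$, the weak form of $Q$ gives, for almost every $(t,x)$,
\[
(Q(F^n,G_+),w_{50}G_-)=\iiint B\,F^n(v_*)G_+(v)(w_{50}G_-)(v')\,d\sigma dv_*dv\le0 .
\]
This inequality extends from smooth functions by \eqref{upper}, as truncation is continuous on $H^s_\ell$. Apply \eqref{coer} with $\phi=G_-$ and $\zeta=0$. The chain rule, justified by mollifying in $(t,x)$, then gives
\[
\ve\int\T(w_{50}G_-^2)\,dv\le C(1+\|f^n\|_Y^2)|G_-|_{25}^2
\]
in distributions. We may integrate over $x$ because $|G_-|\le|f^{n+1}|$. Gronwall's inequality gives $G_-=0$, which completes the induction.

\emph{Convergence.} For $n\ge1$, the difference $d^n=f^{n+1}-f^n$ vanishes at $t=0$ and solves
\[
\ve\T d^n=Q(F^n,d^n)+Q(d^{n-1},F^n).
\]
By \eqref{X0},
\[
J_0(d^n)\le\tfrac58J_0(d^{n-1})+C(t_1+a^2)\big(J_0(d^n)+J_0(d^{n-1})\big).
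\]
For small $t_1$ and $a$, the sequence $f^n$ therefore converges in the norm $J_0^{1/2}$. Its limit satisfies $J(f)\le2a^2$ and $F\ge0$, and it solves \eqref{BE} by \eqref{upper} with $\ell=23$.

\emph{The Gaussian part.} Let $m_\infty=(\mu_\infty-\mu)/\sm$. With $f$ now known, the second equation in \eqref{system} reads
\[
\ve\T h-Lh=\Sigma(h):=\Gamma(m_\infty+h,h)+\Gamma(h,m_\infty)+A\chi(f/\sm-h).
\]
We have $-(L\phi,\phi)\ge c|\phi|_D^2-C|\phi|_0^2$ and $\tau\le\ve$. For a given right side $\Sigma$, Galerkin's method and the energy identity thus provide a unique solution in $\CZ_\tau$, with
\[
\sup_{t\le\tau}\tn h_0^2+\frac1\ve\int_0^\tau\tn h_D^2\,dt\ls\tn{h_0}_0^2+\frac1\ve\int_0^\tau\tn\Sigma_{D'}^2\,dt .
\]
In these norms $\Sigma(0)=O(a)$. By \eqref{Ga} and \eqref{algebra}, the map $h\mapsto\Sigma(h)$ has Lipschitz constant $O(\bar\eta+a+\sqrt{t_1})$ on a ball of radius $O(a)$. The contraction principle gives $h$ and \eqref{local}. Then $g_1=f-\sm h$ solves the first equation in \eqref{system}.

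\emph{Uniqueness.} Let $\widetilde F=\mu_\infty+\widetilde f$ be another solution. The function $\widetilde f$ is continuous in $X_0$ and bounded in $H^2_x(L^2_{25})$, hence continuous in $L^\infty_x(L^2_{14})$. So $\sup_x|\widetilde f|_{14}$ stays small for a short time after any instant at which $\widetilde F=F$. The difference $d=\widetilde F-F$ solves $\ve\T d=Q(\widetilde F,d)+Q(d,F)$. By \eqref{X0} with $\phi=\zeta=d$ and Gronwall's inequality, $d$ vanishes during that time. By continuity it vanishes on the whole interval.
\end{proof}

\section{Proof of main theorems}\label{sec.9}
Fix $\de$ as in Proposition \ref{pr.main}. Fix $\bar\eta_0\le\de/2$ small enough for Proposition \ref{pr.local}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\eta_0\le\min\{\eta_T,\de/2\}$. First consider a solution of \eqref{system} on $[0,\tau]\subset[0,T]$ which satisfies \eqref{initial} and \eqref{apriori}. Put $E=\CE+\eta^2\ve^2$. By \eqref{errW}, $\ka+K\ls\sqrt E$, and hence $\Theta\ls(1+\Lambda)E$. As long as $\int_0^t\Lambda\,dt'\le1$, inequality \eqref{master} and Gronwall's inequality give
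\begin{equation}\label{final}
E(t)+\int_0^t\CD\,dt'\le C_TE(0)\le C_T\Big(\frac1{C_1}+\eta_0\Big)\eta_0\ve^r\le\frac12\eta_0\ve^r,
\end{equation}
where we choose $C_1=4C_T$ and $\eta_0\le1/C_1$.

By Agmon's inequality, $\Lambda^2\ls\|\na W\|_{H^1}\|\na W\|_{H^2}$. Thus \eqref{errW} yields
\[
\Lambda^4\ls\ve^{-1}E(\CD+E)\quad\text{if }N=3,\qquad \Lambda^4\ls E^2\quad\text{if }N\ge4 .
\]
In the stated ranges of $r$, estimate \eqref{final} therefore implies $\int_0^t\Lambda^4dt'\le C_T'\eta_0^2$. For small $\eta_0$, H\"older's inequality gives $\int_0^t\Lambda\,dt'\le\frac12$. By continuity of this integral, \eqref{final} holds on all of $[0,\tau]$.

We now construct the solution in steps of length $\ve t_1$. Suppose it exists and satisfies \eqref{final} on $[0,\tau]$; for $\tau=0$ this follows from \eqref{initial}. We have
\begin{equation}\label{dictionary}
h=g_2+\frac{M-\mu_\infty+\oG}{\sm},\qquad f=g_1+\sm\,h,
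\end{equation}
so $\|f(\tau)\|_X+\tn{h(\tau)}_0\ls\sqrt{\eta_0}$. Proposition \ref{pr.local} extends the solution up to time $\min\{\tau+\ve t_1,T\}$. Since $U$ is a smooth function of the moments of $F$, we have $\tn{U-U_\infty}\ls\|f\|_X$. On the new interval, \eqref{local} and \eqref{dictionary} therefore give
\[
\CE\ls\eta_0,\qquad \CD\ls\frac1\ve\big(\eta_0+\|f\|_Y^2+\tn h_D^2\big),
\]
and the integral of $\CD$ over this interval is $O(\eta_0)$. For small $\eta_0$, assumption \eqref{apriori} thus holds on the extended interval, and so does \eqref{final}. After finitely many steps we reach $T$.

This proves existence and the first bound in \eqref{mainest}. The second follows from $F-\oM=g_1+\sm z$ and \eqref{equiv}. Uniqueness is part of Proposition \ref{pr.local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $\eta=0$, so $\ka=0$. By \eqref{errW}, $K+\Lambda\ls\sqrt{\CD/\ve}$, and hence $\Theta\ls\ve^{-1}\sqrt\CE\,\CD$. Let $y(t)$ be the right side of \eqref{master}. It is continuous and nondecreasing, and under \eqref{apriori} it satisfies
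\[
y(t)\le C\CE(0)+C'\ve^{-1}y(t)^{3/2},\qquad y(0)=C\CE(0).
\]
Take $C_1=4C$ and $\eta_0$ small. By \eqref{initial} with $r=2$ and continuity, $y(t)\le2C\CE(0)\le\frac12\eta_0\ve^2$. This replaces \eqref{final}, with constants independent of $T$. The rest of the preceding proof applies unchanged.
\end{proof}

\end{document}
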